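\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bx}{\bm{x}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}\newcommand{\be}{\bm{e}}\newcommand{\bd}{\bm{d}}
\newcommand{\bN}{\bm{N}}\newcommand{\bU}{\bm{U}}\newcommand{\bX}{\bm{X}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{center}
{\Large\bf Stable blow-up of the velocity at the free end\\[0.5ex] of an inextensible string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
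\end{center}

\begin{abstract}
We study an inextensible string in $\mathbb{R}^3$ with one fixed end and one free end.
We prove that the velocity of the free end becomes infinite in finite time for an open set of smooth initial data.
These data describe an almost straight whip whose handle is suddenly stopped, so they are not compatible with the boundary condition.
The stop creates a corner, which runs to the free end and concentrates almost all of the kinetic energy there.
The velocity and the tension diverge like $(T-t)^{-1/3}$ and $(T-t)^{-2/3}$.
We also prove local existence and uniqueness of solutions with a corner for large data, and we show that a smooth solution cannot blow up with this profile.
\end{abstract}

\section{Introduction}
Let $\bx(s,t)\in\mathbb{R}^3$ and $\tau(s,t)$ be the position and the tension of a uniform inextensible string of unit length, where $s$ is the arc length from the free end.
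They satisfy
\begin{equation}\label{Eq}
\ddot{\bx}-(\tau\bx')'=\bg,\qquad |\bx'|=1\qquad\mbox{in}\quad(0,1)\times(0,T),
\end{equation}
\begin{equation}\label{BC}
\bx(1,t)=\bm0,\qquad\tau(0,t)=0,
\end{equation}
\begin{equation}\label{IC}
(\bx,\dot{\bx})|_{t=0}=(\bx_0,\bx_1)\qquad\mbox{in}\quad(0,1).
\end{equation}
Dots and primes stand for $\partial_t$ and $\partial_s$, and the gravity $\bg$ is a constant vector, possibly zero.
We always assume
\begin{equation}\label{Data}
\bx_0,\bx_1\in C^\infty([0,1]),\qquad\bx_0(1)=\bm0,\qquad|\bx_0'|=1,\qquad\bx_0'\cdot\bx_1'=0.
\end{equation}

Following Reeken \cite{Reeken1979} and Preston \cite{Preston}, Iguchi and Takayama \cite{IT} proved that this problem is locally well-posed in weighted Sobolev spaces.
They assume the stability condition $\inf\tau/s>0$ and compatibility conditions at the fixed end, which include $\bx_1(1)=\bm0$.
The basic question left open by the local theory is whether a whip cracks, that is, whether $|\dot{\bx}(0,t)|$ becomes infinite in finite time; see \cite[Section 1.1]{Preston}.

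The classical evidence comes from motions on a line, studied in mechanics in \cite{Kucharski,BHT,CM}; see \cite{MG} for the history and \cite[Section 2.1]{GZP} for the example below.
Take $\bg=\bm0$, a unit vector $\be$, and $\bx_0=(s-1)\be$, $\bx_1=V\be$ with $V>0$.
Thus a straight string flies along itself, and its leading end is stopped at $t=0$.
It folds at $s=\ell(t)$, and
\begin{equation}\label{Classical}
\ell=\bigl(1-\tfrac34Vt\bigr)^{\frac23},\qquad\bx=(1-\ell-|s-\ell|)\be,\qquad\tau=\dot\ell^2\min\{s/\ell,1\}
\end{equation}
is a solution.
The velocity $-2\dot\ell\be$ of its free end diverges.
However, this motion has no curvature away from the fold and no transverse waves, and there is reason to doubt that its singularity survives perturbations.
Indeed, the computations of Dehadrai and Hanna \cite{DH} indicate that the singularity disappears once the fold is rounded off.

The purpose of this paper is to prove that the singularity of \eqref{Classical} is stable under all small smooth perturbations of $(\bx_0,\bx_1)$ in three dimensions.
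We work in the following class.

\begin{definition}\label{def}
A pair $(\bx,\tau)$ is a \emph{solution with one corner} on $[0,T)$ if there is $\ell\in C^1([0,T))$ with $\ell(0)=1$, $\ell>0$, and $\dot\ell<0$ such that the following hold on every compact time interval.
\begin{enumerate}
\item[\rm(i)] $\bx$ and $\tau$ are Lipschitz continuous, $\inf\tau/s>0$, and \eqref{Eq}--\eqref{IC} hold, the equation of motion being understood in the sense of distributions.
\item[\rm(ii)] On each side of the curve $s=\ell(t)$ we have $\bx'\in W^{2,\infty}$ and $\tau'\in W^{1,\infty}$ as functions of $(s,t)$.
The two traces of $\bx'$ differ at every point of the curve.
\end{enumerate}
\end{definition}

Such a solution is classical away from the corner and conserves energy; see Section \ref{sect:Jump}.
We can now state the main theorem.

\begin{theorem}\label{th:main}
There is an absolute constant $\varepsilon_0>0$ with the following property.
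Let $\be$ be a unit vector, $V>0$, and $0<\varepsilon\leq\varepsilon_0$.
Suppose \eqref{Data} and
\begin{equation}\label{Small}
\|\bx_0'-\be\|_{C^7}+V^{-1}\|\bx_1-V\be\|_{C^7}+V^{-2}|\bg|\leq\varepsilon.
\end{equation}
Then \eqref{Eq}--\eqref{IC} has a unique solution with one corner on an interval $[0,T)$, where $T=\frac4{3V}(1+O(\varepsilon))$, and this solution blows up at time $T$.
More precisely, there are a unit vector $\be_*=\be+O(\varepsilon)$ and numbers $E=\frac12V^2(1+O(\varepsilon))$ and $\sigma_*=1+O(\varepsilon)$ such that, as $t\to T$,
\begin{align}
(T-t)^{\frac13}\dot{\bx}(0,t)&\to(8E/3)^{\frac13}\be_*,&
(T-t)^{\frac23}\tau(1,t)&\to\sigma_*(E/3)^{\frac23},\label{Lim1}\\
(T-t)^{-\frac23}\ell(t)&\to(9E/8)^{\frac13},&
\frac12\int_0^{\ell(t)}|\dot{\bx}|^2\dd s&\to E.\label{Lim2}
\end{align}
Moreover, for $0\leq t<T$ and $\ell=\ell(t)<s\leq1$,
\begin{equation}\label{Lim3}
|\bx'(\ell+0,t)+\bx'(\ell-0,t)|\lesssim\varepsilon\ell^{\frac14},\qquad|\dot{\bx}(s,t)|\lesssim\varepsilon Vs^{-\frac14}.
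\end{equation}
All implicit constants are absolute.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[\rm(1)] Condition \eqref{Small} defines a full neighborhood among the data satisfying \eqref{Data}.
No planarity, symmetry, or tuning of parameters is needed.
Gravity of any size and direction is allowed if $V$ is large.
\item[\rm(2)] By \eqref{Lim2}, all but a fraction $O(\varepsilon)$ of the kinetic energy concentrates at one point.
By \eqref{Lim3}, the turning angle at the corner is $\pi+O((T-t)^{1/6})$.
The exponent $1/6$ also appears in the computations of \cite{DH}, for the radius of a smooth fold.
\item[\rm(3)] The data are smooth, but $\bx_1(1)\ne\bm0$.
We do not decide whether a solution that stays smooth, as in \cite{IT}, can reach an infinite velocity at the free end.
Theorem \ref{th:smooth} shows that it would need a different mechanism.
\end{enumerate}
\end{remark}

Two further results explain the role of the corner.
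The first says that Definition \ref{def} is a class of existence and uniqueness for data of any size.
Neither compatibility of the velocity nor a stability condition has to be assumed.

\begin{theorem}\label{th:local}
Suppose \eqref{Data} and $\bx_1(1)\cdot\bx_0'(1)>0$.
Then \eqref{Eq}--\eqref{IC} has a solution with one corner on some interval $[0,T)$.
Two such solutions agree as long as both exist.
\end{theorem}

The solutions of Theorem \ref{th:main} satisfy $\dot\ell=-\sqrt{\tau(\ell,t)}$ and $-\ell\ddot\ell/\dot\ell^2=\frac12+O(\varepsilon)$, and the part $s<\ell$ is almost straight.
The second result excludes this behavior for smooth solutions, in agreement with \cite{DH}.

\begin{theorem}\label{th:smooth}
There is an absolute constant $\varepsilon_1>0$ with the following property.
Let $(\bx,\tau)$ be a smooth solution of \eqref{Eq}--\eqref{BC} on $[0,1]\times[0,T)$, $T<\infty$.
Suppose that $\ell(t)\in(0,1)$ tends to $0$ as $t\to T$, that $\dot\ell=-\sqrt{\tau(\ell,t)}<0$, and that $\frac14\leq-\ell\ddot\ell/\dot\ell^2\leq1$.
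Then, for every $t$ and every unit vector $\be$,
\[
\|\bx'(\ell\,\cdot\,,t)-\be\|_{C^7}+\frac{\ell}{|\dot\ell|}\|\dot{\bx}'(\ell\,\cdot\,,t)\|_{C^6}>\varepsilon_1.
\]
\end{theorem}

Jump conditions at a corner are well known; see Reeken \cite{Reeken1977}, O'Reilly and Varadi \cite{OV}, and Hanna \cite{Hanna}.
We know of no earlier existence or stability theorem for the resulting free boundary problem.
Global solutions in the much weaker sense of Young measures were obtained by \c{S}eng\"ul and Vorotnikov \cite{SV}.
For closed strings, there is numerical evidence of curvature singularities \cite{TZN}, and there is a blow-up criterion \cite{IT2}.

The proof of Theorem \ref{th:main} has to deal with three difficulties at once.
The corner is a characteristic free boundary, the nonlocal tension becomes unbounded along the whole string, and the singularity forms at the point where the equation degenerates.
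We take the position of the corner as the time variable and divide the tension by its value at the corner.
The free boundary then becomes fixed, and the growth of the tension becomes a singular \emph{damping} term.
Ahead of the corner we obtain a radial wave equation in $\mathbb{R}^4$, in which the damping freezes the shape of the string.
(A substitution of this kind appears in \cite{Preston}; a two-dimensional one is used in \cite{Takayama,IT}.)
The jump condition becomes an ordinary differential equation on the sphere, for which the exact fold is attracting.
Behind the corner, the damping yields a maximum principle for the Riemann invariants.
The factor $\ell^{1/4}$ gained at the corner therefore passes to the outgoing waves, and their effect on the tension is integrable up to the blow-up time.

Section \ref{sect:pre} collects the linear estimates.
Section \ref{sect:Jump} derives the reduced problem, and Section \ref{sect:Iter} sets up an iteration for it.
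The three theorems are proved in Sections \ref{sect:Proof}, \ref{sect:Local}, and \ref{sect:Smooth}.

\medskip\noindent{\bf Notation}.
The $C^j$ norms are taken on $[0,1]$, and $B_r$ is the ball of radius $r$ about the origin of $\mathbb{R}^4$.
We write $Df=(f_s,f_z)$ and $k_\pm=\max\{\pm k,0\}$.
For a unit vector $\bU$, $P_{\bU}$ is the orthogonal projection onto $\bU^\perp$.
The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided inequalities up to constants, whose dependence is specified where they are used.

\section{Preliminaries}\label{sect:pre}
\subsection{Coordinates}
For $0\leq z<1$ put $\ell=1-z$.
In the $(s,z)$-plane let
\[
\cI=\{0\leq s\leq\ell\},\qquad\cO=\{\ell\leq s\leq1\},\qquad\Gamma=\{s=\ell\}.
\]
We also regard functions of $(s,z)$ as radial functions of $(y,\eta)\in\mathbb{R}^4\times[0,2)$ through
\[
s=|y|^2/4,\qquad R=2\sqrt\ell=2-\eta.
\]
Then $\cI$ is the cone $|y|\leq R$.
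With $\nabla$ and $\Delta$ acting on $y$, we have $(sf)_{ss}=\Delta f$, $s|f_s|^2=|\nabla f|^2$, and, for any $k=k(z)$,
\begin{equation}\label{kappa}
\partial_z=\ell^{-\frac12}\partial_\eta,\qquad
\partial_z^2+k\partial_z=\ell^{-1}(\partial_\eta^2+\kappa\partial_\eta),\qquad\kappa=\frac{1+2\ell k}{R}.
\end{equation}
The identity $f_s(s)=s^{-2}\int_0^s\theta(\Delta f)(\theta)\dd\theta=\int_0^1\theta(\Delta f)(\theta s)\dd\theta$ gives
\begin{equation}\label{Trace}
|f_s|\leq\|\Delta f\|_{L^\infty},\qquad|f_{ss}|\leq\|\Delta^2f\|_{L^\infty},\qquad
|(f_s|_\Gamma)_z|\lesssim\ell^{-1}\|(\Delta f,\Delta f_\eta)\|_{L^\infty}.
\end{equation}
To avoid Sobolev inequalities on small balls, we enlarge the cone to
\[
\cK=\{|y|\leq\rho_0-2\eta\},\qquad2<\rho_0\leq5,
\]
and use only times at which $\rho_0-2\eta\geq\max\{1,R\}$.
For $\rho_0=5$ this allows all $\eta<2$.
Norms in $y$ are taken over the time sections of $\cK$ unless a domain is shown.

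\subsection{Boundary value problems for the tension}
\begin{lemma}\label{lem:m}
Let $A\geq0$ and $B$ be bounded radial functions on a section of $\cK$, and let $\|A\|_{L^\infty}\leq M$.
The problem $\Delta f=Af-B$, $f|_{|y|=R}=\alpha$ has a unique bounded radial solution, and $\|f\|_{L^\infty}\leq C(M)(|\alpha|+\|B\|_{L^\infty})$.
If also $\|A\|_{H^6}\leq M$, then $\|f\|_{H^8}\leq C(M)(|\alpha|+\|B\|_{H^6})$.
\end{lemma}
\begin{proof}
The equation is equivalent to the Volterra equation
\[
f(s)=f(0)+\int_0^s(1-\theta/s)(Af-B)(\theta)\dd\theta.
\]
Its solution with $B=0$ and $f(0)=1$ lies between $1$ and $C(M)$.
Hence the boundary condition determines $f(0)$, and Gronwall's inequality gives the first bound.
A radial function is constant on the boundary of the section, so elliptic regularity gives $\|f\|_{H^{j+2}}\lesssim\|f\|_{L^\infty}+\|A\|_{H^6}\|f\|_{H^j}+\|B\|_{H^j}$ for $j=0,2,4,6$.
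\end{proof}

\begin{lemma}\label{lem:sigma}
Let $A\geq0$ and $B$ be bounded on $[\ell,1]$.
The solution of $f_{ss}=Af-B$, $f(\ell)=\alpha$, $f_s(1)=\beta$ satisfies
$|f|\leq|\alpha|+(1-\ell)|\beta|+\int_\ell^1(s-\ell)|B|\dd s$.
\end{lemma}
\begin{proof}
By the maximum principle, $|f|$ is at most the solution with data $(0,|B|,|\alpha|,|\beta|)$ in place of $(A,B,\alpha,\beta)$.
\end{proof}

\subsection{Linear wave equations}
In the next two lemmas, no upper bound on the damping coefficient enters the constants.

\begin{lemma}\label{lem:inner}
Let $\kappa(\eta)\geq-M$ and $m\geq M^{-1}$ be smooth on $\cK$.
Suppose that $m\leq2$ on the lateral boundary and that $\|m-1\|_{H^8}+\|m_\eta\|_{L^\infty}\leq\delta\leq M$.
Then the Cauchy problem for $\bu_{\eta\eta}+\kappa\bu_\eta=\Delta(m\bu)$ with smooth data has a unique smooth solution in $\cK$.
For any unit vector $\be$, the energy
\[
\mathcal E=\sum_{|\alpha|\leq6}\int_{B_{\rho_0-2\eta}}\bigl(|\partial^\alpha\bu_\eta|^2+m|\nabla\partial^\alpha\bu|^2+|\partial^\alpha(\bu-\be)|^2\bigr)\dd y
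\]
satisfies $\mathcal E_\eta\leq C(M)(\mathcal E+\delta^2)$.
\end{lemma}
\begin{proof}
The lateral boundary is spacelike, so solvability is standard and the flux through it has the good sign.
The difference $\partial^\alpha\Delta(m\bu)-\nabla\cdot(m\nabla\partial^\alpha\bu)$ is a sum of terms $\partial^\beta m\,\partial^\gamma\bu$ with $|\beta|\geq1$ and $|\beta|+|\gamma|\leq8$.
Its $L^2$ norm is at most $C\delta\|\bu\|_{H^7}$.
Now multiply the differentiated equation by $\partial^\alpha\bu_\eta$ and integrate.
\end{proof}

Next let $k$ and $\sigma$ be smooth on $\cO$, with $\frac12\leq\sigma\leq2$ and $\sigma|_\Gamma=1$.
For a vector-valued function $\phi$ put
\[
p=\sqrt\sigma,\qquad D_\pm=\partial_z\pm p\partial_s,\qquad a=D_+\phi,\qquad b=D_-\phi.
\]
Then
\begin{equation}\label{Riemann}
D_-a=\phi_{zz}-\sigma\phi_{ss}+(D_-p)\phi_s,\qquad D_+b=\phi_{zz}-\sigma\phi_{ss}-(D_+p)\phi_s.
\end{equation}
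We will prescribe $\phi$ on $\Gamma$ and a Robin condition on $s=1$.
This gives $b=(\phi|_\Gamma)_z$ on $\Gamma$, from which all $D_+$-characteristics start transversally.
It gives $a$ in terms of $b$ and $\phi$ on $s=1$, from which all $D_-$-characteristics, including $\Gamma$, start transversally.
For a linear wave equation with smooth coefficients and data, this is a classical Goursat problem.
Integration along characteristics leads to Volterra equations with a unique solution, smooth up to the boundary.
No compatibility condition arises at the vertex $(1,0)$, because each of $a$ and $b$ takes its data from a single smooth curve.

\begin{lemma}\label{lem:outer}
Let $\phi$ be smooth and satisfy
\[
|\phi_{zz}+k\phi_z-\sigma\phi_{ss}|\leq3|\sigma_s||\phi_s|+f\quad\mbox{in }\cO,\qquad
\min\{|\phi_s|,|\phi_z|\}\leq\omega(z)\quad\mbox{on }s=1,
\]
where $f$ is continuous and nonnegative and $\omega\in C^1$.
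Fix $(s_0,z_0)\in\cO$, and put
\[
\gamma(z)=k_-+\sup_s|D\sigma|,\qquad F(z)=\sup_{s\geq\max\{\ell,s_0/3\}}f,\qquad
b_0=\sup_{z\leq z_0,\ \ell\geq s_0/3}|(\phi|_\Gamma)_z|.
\]
Then, with an absolute constant $C$,
\[
|D\phi(s_0,z_0)|\leq C\exp\Bigl(C\int_0^{z_0}\gamma\dd z\Bigr)
\Bigl\{b_0+\sup_{[0,z_0]}\omega+\int_0^{z_0}(|k|\omega+|\omega_z|+F)\dd z\Bigr\}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal D=\cO\cap\{z\leq z_0,\ s\geq s_0-2(z_0-z)\}$.
Since $z_0-z\leq\ell\leq s$, we have $s\geq s_0/3$ in $\mathcal D$.
Since $p<2$, a backward $D_+$-characteristic leaves $\mathcal D$ only through $\Gamma$, and a backward $D_-$-characteristic only through $s=1$.
By \eqref{Riemann}, both $D_-a$ and $D_+b$ equal $-\frac12k_+(a+b)$ up to an error at most $Q=C_1\gamma(|a|+|b|)+F$.
Therefore
\[
D_-|a|\leq\tfrac12k_+(|b|-|a|)+Q,\qquad D_+|b|\leq\tfrac12k_+(|a|-|b|)+Q.
\]
On $s=1$ we have $|a|\leq|b|+\Omega$ with $\Omega=3\omega$.
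For $\theta>0$ define $G(z)$ by
\[
G_z=C_1\gamma(2G+\Omega)+F+|k|\Omega+|\Omega_z|+\theta,\qquad G(0)=b_0+\theta.
\]
We claim that $|b|<G$ and $|a|<G+\Omega$ in $\mathcal D$.
Both hold at the vertex.
Consider the first time at which one of them fails.
A point with $|b|=G$ is not on $\Gamma$, so $D_+|b|\geq G_z$ there.
This contradicts the inequality for $D_+|b|$, and so $|b|<G$ at that time.
A point with $|a|=G+\Omega$ is then not on $s=1$, so $D_-|a|\geq G_z+\Omega_z$ there.
This contradicts the inequality for $D_-|a|$.
Estimate $G$ by Gronwall's inequality and let $\theta\to0$.
\end{proof}

Differences of solutions will be estimated in a weaker norm.
Fix $z_0<1$ and put $\|f\|_\lambda^2=\int_0^{z_0}\mathrm e^{-2\lambda z}|f|^2\dd z$.
Note that $\|f\|_\lambda\leq\lambda^{-1}\|f_z\|_\lambda$ if $f(0)=0$.

\begin{lemma}\label{lem:H1}
Let $m$ and $\sigma$ be positive and Lipschitz for $z\leq z_0$, and equal to $1$ on $\Gamma$.
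The following hold for all large $\lambda$, with constants independent of $\lambda$.
\begin{enumerate}
\item[\rm(i)] Let $\phi(y,\eta)\in W^{2,\infty}$ be radial with zero Cauchy data, and put $e^-=\|(\phi,\nabla\phi,\phi_\eta)\|_{L^2(B_R)}$.
If $\|\phi_{\eta\eta}-m\Delta\phi\|_{L^2(B_R)}\lesssim e^-+F$, then
\[
\|e^-\|_\lambda+\|(\phi|_\Gamma)_z\|_\lambda\lesssim\lambda^{-\frac12}\|F\|_\lambda.
\]
The bound for $e^-$ also holds with $B_R$ replaced by balls $B_{r(\eta)}$ such that $r_\eta\leq-\sqrt m$ on $|y|=r$.
\item[\rm(ii)] Let $\phi(s,z)\in W^{2,\infty}$ on $\cO$, and put $e^+=\|D\phi\|_{L^2(\ell,1)}$.
If
\[
\|\phi_{zz}-\sigma\phi_{ss}\|_{L^2(\ell,1)}+|(\phi|_\Gamma)_z|+|\phi_s(1,z)|\lesssim e^++F,
\]
then $\|e^+\|_\lambda\lesssim\lambda^{-1/2}\|F\|_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $H=\int_{B_R}(|\phi_\eta|^2+m|\nabla\phi|^2+|\phi|^2)\dd y$.
The boundary integrand in $H_\eta$ is $-|\phi_\eta-\partial_{|y|}\phi|^2-|\phi|^2$.
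Thus
\[
H_z+C^{-1}|(\phi|_\Gamma)_z|^2\leq C(H+F\sqrt H)\leq\lambda H+C'\lambda^{-1}F^2.
\]
Multiply by $\mathrm e^{-2\lambda z}$ and integrate.
For the other balls the boundary term is nonpositive.

For (ii), let $H=\int_\ell^1(|a|^2+3|b|^2)\dd s$.
By \eqref{Riemann},
\[
H_z\leq6|(\phi|_\Gamma)_z|^2+p(|a|^2-3|b|^2)\big|_{s=1}+C(H+F^2).
\]
Since $|a|^2\leq2|b|^2+8\sigma|\phi_s|^2$, we obtain $H_z\lesssim H+F^2$, and $H(0)=0$.
\end{proof}

\section{Jump conditions and the reduced problem}\label{sect:Jump}
Assume $\bx_1(1)\cdot\bx_0'(1)>0$, and let $(\bx,\tau)$ be a solution with one corner.
Put $c=-\dot\ell$.
Denote $\bx'$ by $\bu$ for $s<\ell$ and by $\bv$ for $s>\ell$, and denote their traces at the corner by $\bN$ and $\bU$.
Differentiating $\bx=-\int_s^1\bx'$, we get
\begin{equation}\label{Velocity}
\dot{\bx}=\begin{cases}
c(\bN-\bU)-\int_s^\ell\dot{\bu}-\int_\ell^1\dot{\bv}&\mbox{for}\quad s<\ell,\\[0.5ex]
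-\int_s^1\dot{\bv}&\mbox{for}\quad s>\ell.
\end{cases}
\end{equation}
So the jumps satisfy $[\dot{\bx}]=c[\bx']$, and the Rankine--Hugoniot condition $[\tau\bx']=c[\dot{\bx}]$ is equivalent to $\tau(\ell,t)=c^2$.
In particular, $c$ is Lipschitz.

Let $\bX(t)=\bx(\ell(t),t)$.
On both sides of the corner $\dot{\bx}=\dot{\bX}+c\bx'$.
Hence $[\tau\bx'\cdot\dot{\bx}]=c[\frac12|\dot{\bx}|^2]$, and the energy $\int_0^1(\frac12|\dot{\bx}|^2-\bg\cdot\bx)\dd s$ is conserved.
Differentiating once more, we find from either side
\begin{equation}\label{Accel}
\ddot{\bX}=\bg+(\tau'-\dot c)\bx'-2c(\dot{\bx}'-c\bx'').
\end{equation}

At $t=0$, \eqref{Velocity} gives $\bx_1(1)=c(0)(\bx_0'(1)-\bU(0))$.
Since $|\bU(0)|=1$,
\begin{equation}\label{c0}
c(0)=c_0:=\frac{|\bx_1(1)|^2}{2\bx_1(1)\cdot\bx_0'(1)}.
\end{equation}
We take $c_0t$ as the time, which replaces $(\bx_1,\tau,\bg)$ by $(\bx_1/c_0,\tau/c_0^2,\bg/c_0^2)$.
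From now on, therefore, $c_0=1$.

We change the time variable to $z=1-\ell(t)$, so that $\partial_t=c\partial_z$, and define $k,m,\sigma$ by
\begin{equation}\label{Unknowns}
c=\exp\int_0^zk,\qquad\tau=c^2\,\frac{sm}{\ell}\quad\mbox{in }\cI,\qquad\tau=c^2\sigma\quad\mbox{in }\cO.
\end{equation}
Differentiate the equation of motion in $s$, and use $\ddot{\bx}(1,t)=\bm0$.
With $\kappa$ as in \eqref{kappa}, this gives
\begin{align}
&\bu_{\eta\eta}+\kappa\bu_\eta=\Delta(m\bu),&&(\bu,\bu_\eta)|_{\eta=0}=(\bx_0',\bx_1'),\label{Ru}\\
&\bv_{zz}+k\bv_z=(\sigma\bv)_{ss},&&\bv|_\Gamma=\bU,\qquad(\sigma\bv)_s|_{s=1}=-c^{-2}\bg.\label{Rv}
\end{align}
Taking inner products with the unit vectors $\bu$ and $\bv$, we obtain
\begin{align}
&\Delta m=|\nabla\bu|^2m-|\bu_\eta|^2,&&m|_\Gamma=1,\label{Rm}\\
&\sigma_{ss}=|\bv_s|^2\sigma-|\bv_z|^2,&&\sigma|_\Gamma=1,\qquad\sigma_s|_{s=1}=-c^{-2}\bg\cdot\bv|_{s=1}.\label{Rs}
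\end{align}
Put
\[
q^-=\ell^{-1}+m_s|_\Gamma,\qquad q^+=\sigma_s|_\Gamma,\qquad\bN=(\bu/|\bu|)|_\Gamma.
\]
The normalization of $\bN$ will matter only during the iteration.
The two values of \eqref{Accel} agree if and only if
\begin{equation}\label{Jump}
(q^+-k)\bU-2\bU_z=(q^--k)\bN-2\bN_z.
\end{equation}
The components orthogonal and parallel to $\bU$ are
\begin{align}
&2\bU_z=-P_{\bU}\bigl((q^--k)\bN-2\bN_z\bigr),\qquad\bU(0)=\bx_0'(1)-\bx_1(1),\label{RU}\\
&k=\frac{q^+-q^-\,\bU\cdot\bN+2\bU\cdot\bN_z}{1-\bU\cdot\bN}.\label{Rk}
\end{align}
Equation \eqref{RU} is an ordinary differential equation on the unit sphere.

By a \emph{solution of the reduced problem} on $[0,z_0]$, $z_0<1$, we mean a solution of \eqref{Ru}--\eqref{Rs}, \eqref{RU}, and \eqref{Rk} with the following properties in the variables $(s,z)$:
$k$ is bounded; $\bu,\bv\in W^{2,\infty}$; $m,(sm)_s,\sigma,\sigma_s$ are Lipschitz; $m,\sigma>0$; $\bu|_\Gamma\ne\bm0$; and $\bU\ne\bN$.
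As in \cite{IT}, the constraint can be recovered from the other equations.

\begin{proposition}\label{prop:equiv}
The above change of variables is a one-to-one correspondence between solutions with one corner, restricted to compact time intervals, and solutions of the reduced problem.
\end{proposition}
\begin{proof}
One direction has just been shown.
For the other, \eqref{Ru} and \eqref{Rm} imply that $n=|\bu|^2-1$ satisfies
\[
n_{\eta\eta}+\kappa n_\eta=m\Delta n+2\nabla m\cdot\nabla n+2(\Delta m)n,
\]
with zero Cauchy data.
Likewise, $n=|\bv|^2-1$ satisfies
\[
n_{zz}+kn_z=\sigma n_{ss}+2\sigma_sn_s+2\sigma_{ss}n,\qquad n|_\Gamma=0,\qquad(\sigma n_s+2\sigma_sn)|_{s=1}=0.
\]
Lemma \ref{lem:H1} with $F=0$ gives $|\bu|=|\bv|=1$.

Define $t=\int_0^zc^{-1}$, define $\tau$ by \eqref{Unknowns}, and put $\bx=-\int_s^1\bx'$, where $\bx'$ is $\bu$ or $\bv$.
Then \eqref{Velocity} holds, and it yields the initial and the Rankine--Hugoniot conditions.
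On each side of $\Gamma$, the residual $\ddot{\bx}-(\tau\bx')'-\bg$ is independent of $s$.
In $\cO$ it vanishes by the boundary condition in \eqref{Rv}.
The residual in $\cI$ appears as an additional term in the inner value of \eqref{Accel}, so it vanishes by \eqref{Jump}.
\end{proof}

\section{Iteration scheme}\label{sect:Iter}
Extend $\bx_0'$ and $\bx_1'$ to smooth radial functions on $\overline{B_5}$.
Let $k$, $m$, and $\sigma$ be smooth, with $m$ radial and defined on $\cK$.
Suppose that $m>0$, that $m\leq2$ on the lateral boundary of $\cK$, that $\frac12\leq\sigma\leq2$, and that $m=\sigma=1$ on $\Gamma$.
We define $\Phi(k,m,\sigma)=(\hat k,\hat m,\hat\sigma)$ in three steps, with $c=\exp\int_0^zk$ throughout.
\begin{enumerate}
\item Using $(k,m,\sigma)$, solve \eqref{Ru} in $\cK$ for $\bu$, then \eqref{RU} for $\bU$, and then \eqref{Rv} for $\bv$.
\item Using $\bu$ and $\bv$, let $\hat m$ solve \eqref{Rm} in $\cK$ and let $\hat\sigma$ solve \eqref{Rs}.
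\item Define $\hat k$ by \eqref{Rk}, with the slopes $\hat q^\pm$ computed from $\hat m$ and $\hat\sigma$.
\end{enumerate}
The new triple is defined and smooth as long as $\bu|_\Gamma\ne\bm0$ and $\bU\ne\bN$.
Values outside the cone $\cI$ have no influence on the values inside it.

Fix $z_0<1$.
We say that functions $(k,m,\sigma,\bu,\bU,\bv)$ related as in Step 1 are \emph{$M$-bounded} if the following hold in $\cI$ and $\cO$ for $z\leq z_0$.
\begin{itemize}
\item The $L^\infty$ norms of $k,\Delta m,\sigma_{ss}$, the $W^{1,\infty}$ norms of $m,\sigma$, and the $W^{2,\infty}$ norms of $\bu,\bv$ are at most $M$. In $\cI$ we use the variables $(y,\eta)$.
\item The functions $m$, $\sigma$, $|\bu|_\Gamma|$, and $1-\bU\cdot\bN$ are at least $M^{-1}$.
\end{itemize}
No further smoothness is required here.
For two such collections we mark differences by a check, and put
\[
\cN(z)=|\check k|+\|\check m\|_{H^2(B_R)}+\|\check\sigma_{ss}\|_{L^2(\ell,1)}+|\check\sigma_s(1,z)|.
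\]
Let $\hat{\cN}$ be the same quantity for the results of Steps 2 and 3.

\begin{lemma}\label{lem:diff}
For two $M$-bounded collections and $\lambda\geq\lambda_0(M,z_0,\bg)$, we have
\[
\|\hat{\cN}\|_\lambda\leq C(M,z_0,\bg)\lambda^{-\frac12}\|\cN\|_\lambda.
\]
\end{lemma}
\begin{proof}
The quantity $\cN$ controls $|\check q^\pm|$, $\sup|\check\sigma|$, and $\sup|\check\sigma_s|$.
Apply Lemma \ref{lem:H1} (i) to $\check{\bu}$ with $F=\cN$.
This gives
\[
\|e^-\|_\lambda+\|\check{\bN}\|_\lambda+\|\check{\bN}_z\|_\lambda\lesssim\lambda^{-\frac12}\|\cN\|_\lambda.
\]
By \eqref{RU}, $|\check{\bU}_z|\lesssim|\check{\bU}|+|\check{\bN}|+|\check{\bN}_z|+\cN$.
Also $|\check c_z|\lesssim|\check c|+\cN$.
Therefore
\[
\|\check{\bU}_z\|_\lambda\lesssim\|\cN\|_\lambda,\qquad\|\check{\bU}\|_\lambda+\|\check c\|_\lambda\lesssim\lambda^{-1}\|\cN\|_\lambda.
\]
Since $\sup_s|\check{\bv}|\leq|\check{\bU}|+e^+$, Lemma \ref{lem:H1} (ii) applies to $\check{\bv}$ with $F=\cN+|\check{\bU}|+|\check{\bU}_z|+|\check c|$.
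It gives $\|e^+\|_\lambda\lesssim\lambda^{-1/2}\|\cN\|_\lambda$.

The difference of the two functions $\hat m$ solves a Dirichlet problem in $B_R$ for $-\Delta+|\nabla\bu|^2$, with a source of $L^2$ norm $O(e^-)$.
So its $H^2$ norm is $O(e^-)$.
The difference of the two functions $\hat\sigma$ is estimated by Lemma \ref{lem:sigma} and then by its equation.
Together with \eqref{Rk}, this yields
\[
\hat{\cN}\lesssim e^-+e^++|\check{\bU}|+|\check c|+|\check{\bN}|+|\check{\bN}_z|.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:conv}
The reduced problem has at most one solution on $[0,z_0]$.
Suppose that all iterates of a triple under $\Phi$ are defined on $[0,z_0]$ and are $M$-bounded with a common $M$.
Suppose also that
\begin{equation}\label{Extra}
\|\bu\|_{H^7}+\|\bu_\eta\|_{H^6}+\|m\|_{H^8}+\|\Delta m_\eta\|_{L^\infty}+|\sigma_{sz}|
\end{equation}
is bounded uniformly along the iteration.
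Then the iterates converge to a solution of the reduced problem.
\end{proposition}
\begin{proof}
Choose $\lambda$ so that the factor in Lemma \ref{lem:diff} is at most $\frac12$.
Any two solutions are $M$-bounded for some $M$ and satisfy $\hat{\cN}=\cN$.
This proves uniqueness.

The same lemma and its proof show that the iterates $(k,m,\sigma,\bu,\bU,\bv)$ converge in $L^2$.
By \eqref{Extra} and \eqref{Trace}, in the variables $(s,z)$ the functions $\bu,\bv$ are bounded in $W^{2,\infty}$, and $m,m_s,\sigma,\sigma_s$ are bounded in $W^{1,\infty}$.
Hence the former converge in $C^1$ and the latter uniformly.
We can pass to the limit in all equations and boundary conditions, and the limit inherits the bounds.
\end{proof}

Propositions \ref{prop:equiv} and \ref{prop:conv} prove the uniqueness statements of Theorems \ref{th:main} and \ref{th:local}.

\section{Proof of Theorem \ref{th:main}}\label{sect:Proof}
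Under \eqref{Small}, the number in \eqref{c0} is $c_0=\frac V2(1+O(\varepsilon))$.
After the normalization $c_0=1$ we thus have $\|\bx_1-2\be\|_{C^7}+|\bg|\lesssim\varepsilon$.
Take $\rho_0=5$, and choose the extensions so that $\|\bx_0'-\be\|_{H^7(B_5)}+\|\bx_1'\|_{H^6(B_5)}\lesssim\varepsilon$.

\subsection{Estimates up to the blow-up time}
Let $\varepsilon\leq\delta\ll1$.
All implicit constants in this section are absolute.
Let $\mathcal S_\delta$ be the set of smooth triples on $0\leq z<1$ such that $m=\sigma=1$ on $\Gamma$ and
\begin{gather}
\Bigl|k-\frac1{2\ell}\Bigr|\leq\delta\ell^{-\frac12},\qquad\Bigl|\Bigl(k-\frac1{2\ell}\Bigr)_z\Bigr|\leq\delta\ell^{-\frac32},\label{Sk}\\
\|m-1\|_{H^8}+\|m_\eta\|_{L^\infty}+\|\Delta m_\eta\|_{L^\infty}\leq\delta,\label{Sm}\\
\begin{gathered}
|\sigma_{ss}|\leq\delta s^{-\frac32},\qquad|\sigma_{sss}|\leq\delta s^{-\frac94}\ell^{-\frac14},\qquad|\sigma_z|\leq\delta\ell^{-\frac12},\\
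|\sigma_s(1,z)|\leq\delta\ell,\qquad|\sigma_{sz}(1,z)|\leq\delta.
\end{gathered}\label{Ss}
\end{gather}
This set contains $(\frac1{2\ell},1,1)$, which corresponds to \eqref{Classical}.
Its elements satisfy
\begin{equation}\label{Basic}
k\simeq\ell^{-1},\qquad c\simeq\ell^{-\frac12},\qquad\tfrac32\leq R\kappa\leq3,\qquad|\sigma_s|\lesssim\delta s^{-\frac12},\qquad|\sigma-1|\lesssim\delta.
\end{equation}
We fix an element of $\mathcal S_\delta$ and follow the steps that define $\Phi$.

\begin{lemma}\label{lem:step1}
We have
\[
\|\bu-\be\|_{H^7}+\|\bu_\eta\|_{H^6}+\|\bu_{\eta\eta}\|_{L^\infty}\lesssim\delta,\qquad|\bu_\eta|\lesssim\delta R.
\]
The function $\hat m$ satisfies \eqref{Sm} with $C\delta^2$ in place of $\delta$.
These conclusions use only the smallness of the data, \eqref{Sm}, and $\frac32\leq R\kappa\leq3$.
\end{lemma}
\begin{proof}
The Sobolev bounds follow from Lemma \ref{lem:inner}.
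They imply $|\bu_{\eta\eta}+\kappa\bu_\eta|\lesssim\delta$.
Integrating at fixed $y$ and using $\kappa\geq\frac3{2R}$, we get
\[
|\bu_\eta|\lesssim\delta R^{\frac32}+\delta\int_R^2(R/r)^{\frac32}\dd r\lesssim\delta R.
\]
Since $\kappa\leq3/R$, it follows that $|\bu_{\eta\eta}|\lesssim\delta$.

Thus $A=|\nabla\bu|^2$ and $B=|\bu_\eta|^2$ satisfy $\|(A,B)\|_{H^6}+\|(A_\eta,B_\eta)\|_{L^\infty}\lesssim\delta^2$.
Apply Lemma \ref{lem:m} first to $\hat m-1$, and then to
\begin{equation}\label{meta}
\Delta\hat m_\eta=A\hat m_\eta-(B_\eta-A_\eta\hat m),\qquad\hat m_\eta=\partial_{|y|}\hat m\quad\mbox{on }\Gamma.
\end{equation}
This gives the last assertion about $\hat m$.
\end{proof}

The next lemma shows that the corner closes up to an exact fold.

\begin{lemma}\label{lem:step2}
Put $\bd=\bU+\bN$. Then
\[
|\bN_z|+\ell|\bN_{zz}|\lesssim\delta,\qquad|\bd|+\ell|\bU_z|+\ell^2|\bU_{zz}|\lesssim\delta\ell^{\frac14}.
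\]
\end{lemma}
\begin{proof}
As $\bu$ is radial, $|\nabla\bu|\lesssim\delta|y|$.
So the first and second $\eta$-derivatives of $\bu|_\Gamma$ are $O(\delta R)$ and $O(\delta)$.
By \eqref{kappa}, this gives the bounds for $\bN$.

By \eqref{Trace}, \eqref{Sk}, and \eqref{Sm}, the function $h=q^--k$ satisfies
\[
h=\frac1{2\ell}+O(\delta\ell^{-\frac12}),\qquad|h_z|\lesssim\ell^{-2}.
\]
Equation \eqref{RU} reads $\bU_z=-\frac h2P_{\bU}\bd+P_{\bU}\bN_z$.
Since $\bU\cdot\bd=\frac12|\bd|^2$, we obtain
\[
|\bd|_z\leq-\frac h2\Bigl(1-\frac{|\bd|^2}4\Bigr)|\bd|+C\delta,\qquad|\bd(0)|=|2\bx_0'(1)-\bx_1(1)|\lesssim\varepsilon.
\]
We use this inequality three times.
Dropping the nonpositive term gives $|\bd|\lesssim\delta$.
Then $\frac h2(1-\frac14|\bd|^2)\geq\frac1{8\ell}$, which gives $|\bd|\lesssim\delta\ell^{1/8}$.
The same coefficient is therefore $\frac1{4\ell}+O(\delta\ell^{-3/4})$.
This error is integrable, so $|\bd|\lesssim\delta\ell^{1/4}$.
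The bounds for $\bU_z$ and $\bU_{zz}$ follow from the equation and its derivative.
\end{proof}

\begin{lemma}\label{lem:step3}
In $\cO$ we have
\[
|\bv|\leq2,\qquad|D\bv|\lesssim\delta s^{-\frac34},\qquad|D\bv_s|+|(\sigma\bv)_{ss}|\lesssim\delta s^{-\frac32}\ell^{-\frac14},\qquad|c\bv_z|\lesssim\delta s^{-\frac54}.
\]
\end{lemma}
\begin{proof}
In Lemma \ref{lem:outer} we have $\gamma\lesssim\delta\ell^{-1/2}$, so the exponential factor is bounded.
Fix $z_1<1$ and let $L=1+\sup_{z\leq z_1}|\bv|$.
Apply that lemma to $\phi=\bv$ with $f=\delta Ls^{-3/2}$ and $\omega=C\delta L\ell$.
Lemma \ref{lem:step2} gives $b_0\lesssim\delta s_0^{-3/4}$, and $\int F\dd z\lesssim\delta Ls_0^{-1/2}$.
Hence $|D\bv|\lesssim\delta Ls^{-3/4}$.
Integrating in $s$ from $\Gamma$ gives $L\leq2+C\delta L$.
The first two bounds follow.

Next take $\phi=\bv_s$.
It satisfies
\begin{equation}\label{vs}
\begin{aligned}
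\phi_{zz}+k\phi_z-\sigma\phi_{ss}&=3\sigma_s\phi_s+3\sigma_{ss}\bv_s+\sigma_{sss}\bv&&\mbox{in }\cO,\\
2(\phi_z-\phi_s)&=-\bU_{zz}-k\bv_z+2\sigma_s\bv_s+\sigma_{ss}\bv&&\mbox{on }\Gamma,\\
\sigma\phi_z&=2kc^{-2}\bg-\sigma_z\bv_s-\sigma_{sz}\bv-\sigma_s\bv_z&&\mbox{on }s=1.
\end{aligned}
\end{equation}
The second line comes from $\bU_{zz}=(\partial_z-\partial_s)^2\bv$ and the equation for $\bv$.
We can take $f=C\delta s^{-9/4}\ell^{-1/4}$ and $\omega=C\delta$.
Then $b_0\lesssim\delta s_0^{-7/4}$ and $\int F\dd z\lesssim\delta s_0^{-3/2}$.
Since $\ell\leq s\leq1$, Lemma \ref{lem:outer} gives
\[
|D\bv_s|\lesssim\delta\bigl(s^{-\frac74}+|\log\ell|\bigr)\lesssim\delta s^{-\frac32}\ell^{-\frac14}.
\]
The same bound follows for $(\sigma\bv)_{ss}$.

Finally, integrate $(c\bv_z)_z=c(\sigma\bv)_{ss}$ at fixed $s$, starting from $\Gamma$.
This yields
\[
|c\bv_z|\lesssim\delta s^{-\frac54}+\delta s^{-\frac32}\int_\ell^sr^{-\frac34}\dd r\lesssim\delta s^{-\frac54}.\qedhere
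\]
\end{proof}

\begin{lemma}\label{lem:step4}
The functions $\hat k$ and $\hat\sigma$ satisfy \eqref{Sk} and \eqref{Ss} with $C\mu$ in place of $\delta$, where $\mu=\delta^2+\varepsilon$.
Also $|\hat\sigma_{sz}|\lesssim\mu\ell^{-3/2}$.
\end{lemma}
\begin{proof}
Put $A=|\bv_s|^2$, $B=|\bv_z|^2$, and $\beta=-c^{-2}\bg\cdot\bv(1,z)$.
Lemma \ref{lem:step3} gives
\[
A+B\lesssim\delta^2s^{-\frac32},\qquad|DA|+|DB|\lesssim\delta^2s^{-\frac94}\ell^{-\frac14},\qquad|\beta|\lesssim\varepsilon\ell,\qquad|\beta_z|\lesssim\varepsilon.
\]
Only $B_z=2\bv_z\cdot(\sigma\bv)_{ss}-2k|\bv_z|^2$ needs comment.
Here the last bound of Lemma \ref{lem:step3} absorbs the singular coefficient, since $k|\bv_z|^2\simeq|c\bv_z|^2\lesssim\delta^2s^{-5/2}$.

Lemma \ref{lem:sigma} applied to $\hat\sigma-1$ gives $|\hat\sigma-1|\lesssim\mu$.
From $\hat\sigma_{ss}=A\hat\sigma-B$ we then get, in turn,
\[
|\hat\sigma_{ss}|\lesssim\mu s^{-\frac32},\qquad|\hat\sigma_s|\lesssim\mu s^{-\frac12},\qquad|\hat\sigma_{sss}|\lesssim\mu s^{-\frac94}\ell^{-\frac14}.
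\]
Differentiation in $z$ gives
\begin{equation}\label{sigmaz}
\hat\sigma_{zss}=A\hat\sigma_z-(B_z-A_z\hat\sigma),\qquad\hat\sigma_z|_\Gamma=\hat\sigma_s|_\Gamma,\qquad\hat\sigma_{zs}(1,z)=\beta_z.
\end{equation}
By Lemma \ref{lem:sigma} again, $|\hat\sigma_z|\lesssim\mu\ell^{-1/2}$.
Integrating \eqref{sigmaz} from $s=1$ gives $|\hat\sigma_{sz}|\lesssim\mu\ell^{-3/2}$.
This proves the assertions on $\hat\sigma$, and it shows that $|\hat q^+|+\ell|\hat q^+_z|\lesssim\mu\ell^{-1/2}$.

Since $\bU\cdot\bN=-1+\frac12|\bd|^2$ and $\bU\cdot\bN_z=\bd\cdot\bN_z$, the definition of $\hat k$ can be written as
\[
\Bigl(2-\frac{|\bd|^2}2\Bigr)\Bigl(\hat k-\frac1{2\ell}\Bigr)
=\hat q^++\Bigl(1-\frac{|\bd|^2}2\Bigr)\hat m_s|_\Gamma+2\bd\cdot\bN_z-\frac{|\bd|^2}{4\ell}.
\]
By \eqref{Trace} and Lemmas \ref{lem:step1} and \ref{lem:step2}, the right-hand side is $O(\mu\ell^{-1/2})$ and its derivative is $O(\mu\ell^{-3/2})$.
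Also $|(|\bd|^2)_z|\lesssim\delta^2\ell^{-1/2}$.
The bounds for $\hat k$ follow.
\end{proof}

\subsection{Existence and asymptotic behavior}
By Lemmas \ref{lem:step1}--\ref{lem:step4}, $\Phi$ is defined on $\mathcal S_\delta$ and maps it into $\mathcal S_{C(\delta^2+\varepsilon)}$, with an absolute constant $C\geq1$.
Take $\delta=2C\varepsilon$ and $\varepsilon_0$ small.
Then $\Phi(\mathcal S_\delta)\subset\mathcal S_\delta$.
The iterates of $(\frac1{2\ell},1,1)$ satisfy the assumptions of Proposition \ref{prop:conv} for every $z_0<1$.
We obtain a solution of the reduced problem on $[0,1)$ that obeys all the estimates above.
Proposition \ref{prop:equiv} turns it into a solution with one corner.

By \eqref{Sk}, $\log(c\ell^{1/2})=\int_0^z(k-\frac1{2\ell})$ is $O(\varepsilon)$ and converges as $z\to1$.
Thus $c\ell^{1/2}\to c_*=1+O(\varepsilon)$, and
\[
T=\int_0^1\frac{\mathrm dz}c=\frac23(1+O(\varepsilon)),\qquad T-t=\frac{2}{3c_*}\ell^{\frac32}(1+o(1)).
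\]
By Lemma \ref{lem:step1}, $\bu$ has a limit $\be_*=\be+O(\varepsilon)$ at the vertex of the cone.
In $\cI$ we have $|\bu-\be_*|\lesssim\varepsilon\ell^{1/2}$ and $|\bu_z|\lesssim\varepsilon$.
By Lemma \ref{lem:step3}, $|\dot{\bv}|\lesssim\varepsilon s^{-5/4}$.
Insert these bounds and $\bN-\bU=2\bN-\bd$ into \eqref{Velocity}.
We find
\[
\dot{\bx}=c\bigl(2\be_*+O(\varepsilon\ell^{\frac14})\bigr)\quad\mbox{for }s<\ell,\qquad|\dot{\bx}|\lesssim\varepsilon s^{-\frac14}\quad\mbox{for }s>\ell.
\]
Finally, $\tau(1,t)=c^2\sigma(1,z)$.
Since $|\sigma_z|\leq\delta\ell^{-1/2}$, the function $\sigma(1,z)$ has a limit $\sigma_*=1+O(\varepsilon)$.
These formulas and Lemma \ref{lem:step2} give \eqref{Lim1}--\eqref{Lim3} with $E=2c_*^2$.
Returning to the original time divides $T$ by $c_0$ and multiplies $E$ by $c_0^2$.
This proves Theorem \ref{th:main}.\hfill$\Box$

\section{Local existence for large data}\label{sect:Local}
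We prove the existence part of Theorem \ref{th:local}.
Let $m_0$ solve \eqref{Rm} at $\eta=0$ with the extended data.
It equals $1$ on $|y|=2$, and it is positive on $\overline{B_2}$ by the maximum principle.
Choose $\rho_0\in(2,3)$ so that $\frac12\leq m_0\leq\frac32$ for $2\leq|y|\leq\rho_0$.

Consider the smooth triples on $[0,z_0]$ with $m|_{\eta=0}=m_0$, with $m=\sigma=1$ on $\Gamma$, and with
\begin{gather*}
|k|+\|m-1\|_{H^8}+|\sigma_s|\leq M_1,\\
|k_z|+\|(m_\eta,\Delta m_\eta)\|_{L^\infty}+|\sigma_z|+|D\sigma_s|\leq M_2,\qquad|\sigma_{sss}|\leq M_3.
\end{gather*}
For large $M_j$ and small $z_0$, this set contains the triple $k=0$, $\sigma=1$, $m=m_0+1-m_0|_{|y|=R}$.
Below, $C_j$ denotes constants that depend only on the data and on $M_1,\ldots,M_j$; in particular, $C_0$ depends only on the data.
The time $z_0$ is chosen last, so small that every term $C_3z_0$ is as small as we wish.
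In particular, $m\geq\frac12\min m_0$, $m\leq2$ on the lateral boundary of $\cK$, and $\ell,c,\sigma\in[\frac12,2]$.

Lemma \ref{lem:inner} gives $\|\bu\|_{H^7}+\|\bu_\eta\|_{H^6}\leq C_0$, and the equation gives $|\bu_{\eta\eta}|\leq C_1$.
Hence $|\bu|_\Gamma|\geq\frac12$, and by \eqref{RU} and \eqref{Trace},
\[
|\bN_z|\leq C_0,\qquad|\bN_{zz}|+|\bU_z|\leq C_1,\qquad|\bU_{zz}|\leq C_2.
\]
At $z=0$ we have $1-\bU\cdot\bN=\frac12|\bx_1(1)|^2>0$, so at least half of this lower bound persists.
Apply Lemma \ref{lem:outer} to $\bv$ and then to \eqref{vs}, as in the proof of Lemma \ref{lem:step3}.
The interior terms now carry a factor $z_0$.
Therefore
\[
|\bv|\leq2,\qquad|D\bv|\leq C_1,\qquad|D^2\bv|\leq C_2.
\]

We turn to the new triple.
Clearly $\hat m|_{\eta=0}=m_0$.
Lemma \ref{lem:m} and \eqref{meta} give $\|\hat m-1\|_{H^8}\leq C_0$ and $\|(\hat m_\eta,\Delta\hat m_\eta)\|_{L^\infty}\leq C_1$.
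With $\beta$ as in \eqref{sigmaz}, we have $|\beta|\leq C_0$ and $|\beta_z|\leq C_1$.
Since $1-\ell\leq z_0$, Lemma \ref{lem:sigma}, \eqref{Rs}, and \eqref{sigmaz} give successively
\begin{gather*}
|\hat\sigma-1|\leq C_1z_0,\qquad|\hat\sigma_{ss}|\leq C_1,\qquad|\hat\sigma_s|+|\hat\sigma_z|\leq C_0+C_2z_0,\\
|D\hat\sigma_{ss}|\leq C_2,\qquad|\hat\sigma_{sz}|\leq C_1+C_2z_0.
\end{gather*}
It follows from \eqref{Rk} that $|\hat k|\leq C_0$ and $|\hat k_z|\leq C_1$.

Thus the quantities to be bounded by $M_j$ are bounded by $C_{j-1}$.
We choose $M_1$, $M_2$, $M_3$, and $z_0$ in this order, so that $\Phi$ maps the set into itself.
Propositions \ref{prop:conv} and \ref{prop:equiv} complete the proof.\hfill$\Box$

\section{Remark on smooth solutions}\label{sect:Smooth}
We prove Theorem \ref{th:smooth} by contradiction.
Suppose that its conclusion fails at some time.
Take this time as the origin, and rescale length and time so that $\ell=1$ and $c=-\dot\ell=1$ there.
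The string now has length greater than $1$.
Put $\bu=\bx'$ and $m=\ell\tau/(c^2s)$ on the whole string.
These smooth functions satisfy \eqref{Ru} and \eqref{Rm} on both sides of $\Gamma$.
Since $\ell k=-\ell\ddot\ell/\dot\ell^2$, we have $\frac32\leq R\kappa\leq3$ and $c\geq1$.

By continuity, the initial norms are at most $2\varepsilon_1$ on a slightly longer interval.
This interval corresponds to a ball $B_{r_0}$ with $r_0>2$ close to $2$.
Extend the data from $B_{r_0}$ to $B_5$ so that they are $O(\varepsilon_1)$-close to $(\be,\bm0)$ in $H^7\times H^6$.
Keep $\kappa$ fixed and iterate only the map $m\mapsto\hat m$, with $\rho_0=5$.
By Lemma \ref{lem:step1}, it preserves \eqref{Sm} with $\delta=C\varepsilon_1$.

On any ball $B_r$ with $R\leq r\leq5$, the difference of two functions $\hat m$ has $H^2$ norm $O(e^-)$, locally uniformly in $z<1$.
This was shown on $B_R$ in the proof of Lemma \ref{lem:diff}.
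On the annulus it follows by integrating the radial equation outward from $|y|=R$.
Lemma \ref{lem:H1} (i) therefore shows that the iteration converges in $\cK$.
The limit $(\tilde{\bu},\tilde m)$ solves \eqref{Ru} and \eqref{Rm}, and
\[
|\tilde{\bu}-\be|+|\tilde m-1|+|\nabla\tilde m|\lesssim\varepsilon_1.
\]

Let $r(\eta)$ solve $r_\eta=-\sqrt{\tilde m(r,\eta)}$ with $r(0)=r_0$.
Since $\tilde m=1$ on $\Gamma$, we have $|(r-R)_\eta|\lesssim\varepsilon_1|r-R|$.
Hence $r-R\simeq r_0-2$ for all $\eta<2$.
The same difference estimate on the balls $B_{r(\eta)}$ shows that $(\bu,m)=(\tilde{\bu},\tilde m)$ there.
These balls contain a fixed interval $0\leq s\leq s_1$ with $s_1>0$.
Consequently,
\[
\frac{\mathrm d}{\mathrm dt}\int_0^{s_1}\dot{\bx}\cdot\be\dd s=(\tau\bx'\cdot\be)(s_1,t)+s_1\bg\cdot\be\geq s_1\Bigl(\frac{c^2}{2\ell}-|\bg|\Bigr).
\]
But $\int_0^Tc^2\ell^{-1}\dd t=\int_0^1c\,\ell^{-1}\dd\ell=\infty$, whereas conservation of energy bounds $\|\dot{\bx}\|_{L^2}$.
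This contradiction proves the theorem.\hfill$\Box$

\end{document}
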